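\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lab}[1]{\langle #1\rangle}

\title[Affine-invariant Steiner quadruple systems]{The spectrum of affine-invariant Steiner quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v\geq 4$ be an integer. We show that $\Z_v$ carries a Steiner quadruple system invariant under every invertible map $x\mapsto mx+b$ if and only if $v=4$, or $v=2n$ with every prime factor of $n$ congruent to $1$ modulo $4$. This settles the existence problem studied by Lu and Jimbo, who treated the orders $2p^k$ with $p<10^5$. The main step amounts to classifying, for every prime $p$, the intervals which are mapped to themselves by the modular hyperbolae $xy=\pm1$. In particular, we confirm a conjecture of Siemon.
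\end{abstract}
\maketitle

\section{Introduction}

This paper determines the cyclic groups on which a Steiner quadruple system can admit the whole affine group. Recall that a \emph{Steiner quadruple system} of order $v$, or $\mathrm{SQS}(v)$, is a family of $4$-element subsets of a $v$-element set, called blocks, such that every triple lies in exactly one block. Hanani \cite{Ha1960} proved that one exists precisely when $v\equiv 2,4\pmod 6$. A system on $\Z_v$ is \emph{cyclic} if it is invariant under translations. It is \emph{strictly cyclic} if, in addition, no non-zero translation fixes a block, and \emph{S-cyclic} if every block $B$ is a translate of $-B$.

The construction of S-cyclic systems from perfect matchings goes back to Fitting \cite{Fi1915} and K\"ohler \cite{Ko1979}. Piotrowski reduced their existence to the orders $2p$ with $p$ prime, see \cite{MS2012}, and these orders were settled very recently by Liu--Feng \cite{LF2026}, who constructed an S-cyclic $\mathrm{SQS}(2p)$ for every prime $p\equiv1\pmod4$.

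The S-cyclic property prescribes a dihedral group of $2v$ automorphisms. One may ask for many more. A system on $\Z_v$ is \emph{affine-invariant} if it is preserved by all the $v\varphi(v)$ maps $x\mapsto mx+b$ with $m\in\Z_v^{\times}$ and $b\in\Z_v$. The problem of finding the orders of such systems was taken up, in the strictly cyclic setting, by Lu--Jimbo \cite{LJ2017}, see also \cite{Lu2017}. They obtained all orders $2p^k$ with $p\equiv 1\pmod 4$ prime, subject to a matching hypothesis on $p$ which they verified by computer for $p<10^5$. In the other direction there is an elementary restriction, which is essentially known for strictly cyclic systems and whose short proof we include.

\begin{Proposition}\label{nec}
Suppose that $v>4$ and that $\Z_v$ carries an affine-invariant Steiner quadruple system. Then the system is strictly cyclic, and $v=2n$ with every prime factor of $n$ congruent to $1$ modulo $4$.
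\end{Proposition}

Our main result shows that there is no further obstruction.

\begin{theorem}\label{main}
Let $v\geq4$. An affine-invariant $\mathrm{SQS}(v)$ exists if and only if $v=4$, or $v=2n$ with every prime factor of $n$ congruent to $1$ modulo $4$.
\end{theorem}

These systems cannot in general be found among the S-cyclic ones. Indeed, let $p\equiv1\pmod{12}$ and let $\omega\in\Z_{2p}^{\times}$ have order $3$. Affine invariance forces the block through $\{1,\omega,\omega^2\}$ to reduce to $\{0,1,\omega,\omega^2\}$ modulo $p$, and this set is not a translate of its negative.

The order $v=4$ is trivial, and so Theorem \ref{main} follows from Proposition \ref{nec} and the cyclic case of the next statement.

\begin{theorem}\label{abel}
Let $G$ be an abelian group of order $2n$, where every prime factor of $n$ is congruent to $1$ modulo $4$. Then $G$ carries a Steiner quadruple system invariant under all maps $x\mapsto mx+b$, where $b\in G$ and $m$ is an integer coprime to $2n$.
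\end{theorem}

The principal difficulty concerns the \emph{K\"ohler orbit graph} $K_p$, which we define in \S2. Its degrees are at most $3$, and Petersen's classical argument for finding a perfect matching applies once its bridges are under control. Siemon \cite{Si1991,Si1998} conjectured that there are no bridges when $p\equiv53,77\pmod{120}$, and recast this as the non-existence of certain ``complete'' intervals. He excluded many long intervals using the distribution of points on the hyperbola $xy\equiv1\pmod p$. Extensive numerical evidence was gathered by him and by Bitan--Etzion \cite{BE1993}.

We use his term in the following form. A non-empty interval of integers $I\subseteq[2,(p-1)/2]$ is \emph{complete} if for every $x\in I$ there is some $y\in I$ with $xy\equiv\pm1\pmod p$. Estimates for the number of points of a modular hyperbola in a box, see \cite{CG2011,Sh2012}, restrict such intervals when $p$ is large. We need a statement valid for each individual prime, and we obtain an exact list.

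\begin{theorem}\label{int}
Let $p\geq11$ be prime. An interval $I\subseteq[2,(p-1)/2]$ is complete if and only if it is one of the following, where congruences are modulo $p$:
\begin{enumerate}
\item $[2,(p-1)/2]$ or $[3,(p-3)/2]$;
\item $\{a\}$ with $a^2\equiv-1$, or $[a,a+1]$ with $a(a+1)\equiv\pm1$, or $[a,a+3]$ with $a(a+3)\equiv-1$;
\item $[3,10]$ or $[4,9]$ when $p=31$, $[4,10]$ or $[5,9]$ when $p=41$, and $[5,14]$ or $[6,13]$ when $p=71$.
\end{enumerate}
\end{theorem}

The same analysis gives the following information about the graph itself, the first part of which contains Siemon's conjecture.

\begin{Corollary}\label{cor}
Let $p\equiv1\pmod4$ be prime. If $p\equiv17,53\pmod{60}$, then $K_p$ has no bridge. If $p\not\equiv1,49\pmod{60}$, then $K_p$ has a perfect matching.
\end{Corollary}

To classify the bridges, we view runs of the Euclidean algorithm as walks in $K_p$. A bridge then forces a representation $p=r^2+jrq+q^2$, together with congruences for $p$ to many small moduli, and these are almost always inconsistent. When $p\equiv1,49\pmod{60}$, two bridges do occur and Petersen's count just fails. We do not decide whether $K_p$ always has a perfect matching in this case. Instead, we transfer the possible defect to a second graph $M_p$, which we show can absorb it. No machine computation is used.

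The paper is arranged as follows. The two graphs are introduced in \S2, where we also prove Proposition \ref{nec}. In \S3, we deduce Theorem \ref{abel} from two lemmata on matchings. Bridges are classified in \S4, and the two lemmata are proved in \S5. Finally, \S6 contains the proofs of Theorem \ref{int} and Corollary \ref{cor}.

\textbf{Notation.} The letter $p$ denotes a prime with $p\geq5$. When they exist, $i,\omega,\zeta\in\F_p$ are fixed solutions of $i^2=-1$, $\omega^2+\omega+1=0$ and $3\zeta^2=-1$. A triple is a set of three distinct elements. Graphs may have loops and multiple edges, but a matching contains no loops.

\section{Preliminaries}

The involutions $x\mapsto1/x$ and $x\mapsto-1-x$ generate a group of six M\"obius transformations of $\F_p\cup\{\infty\}$. We call $d(x)=\{x,1/x\}$ a \emph{dart}, so that the orbit of $x$ is
\begin{equation}\label{orb}
[x]=d(x)\cup d(-1-x)\cup d(-1-1/x).
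\end{equation}
Every orbit has six elements, apart from
\[ [0]=\{0,\infty,-1\},\qquad [1]=\{1,-2,-1/2\}, \]
and, when $p\equiv1\pmod3$, the orbit $[\omega]=\{\omega,\omega^2\}$. Let $\Omega$ be the complement of $[0]\cup[1]$.

The vertices of $K_p$ are the orbits contained in $\Omega$. Each unordered pair of distinct darts $d(x),d(-x)\subseteq\Omega$ forms an edge, which joins $[x]$ to $[-x]$. The graph $K_5$ is empty. For $p>5$, the only darts in $\Omega$ belonging to no edge are $d(2)$ and, when $p\equiv1\pmod4$, the dart $d(i)$.

Given a union of orbits $S\subseteq\Omega$, we put
\[ \partial S=\{x\in S:-x\notin S\}, \]
which is a union of darts. Since $[-x]=[x-1]$, we also have
\begin{equation}\label{runs}
\partial S=\{x\in S:x-1\notin S\}.
\end{equation}
Thus $\partial S$ consists of the first elements of the maximal runs of consecutive residues in $S$. In particular, $\partial S$ is non-empty whenever $S$ is.

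Now let $p\equiv1\pmod4$. The vertices of our second graph $M_p$ are the pairs $\pm z$ with $z\in\F_p\setminus\{0,1,-1\}$. We label $\pm z$ by the odd integer $\lab{z}\in\{3,5,\dots,p-2\}$ congruent to $z$ or $-z$. There are two kinds of edges. The \emph{path edges} join $\pm z$ to $\pm(z+2)$, and they form the path $3,5,\dots,p-2$. The \emph{chords} join $\pm z$ to $\pm1/z$ for $z\neq\pm i$, and they form a matching which covers every vertex except $\pm i$.

We will use Tutte's theorem \cite{Tu1947} in the following standard form.

\begin{lemma}\label{tutte}
If a graph with an even number of vertices has no perfect matching, then it has a set $X$ of vertices whose removal leaves at least $|X|+2$ components of odd order.
\end{lemma}

We end this section with the necessary condition.

\begin{proof}[Proof of Proposition \ref{nec}]
The order $v$ is even, and we put $h=v/2$. An affine map which preserves a triple must fix the fourth point of its block. Applying this to $y\mapsto2x-y$, we find that
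\begin{equation}\label{forced}
\{x-a,\ x,\ x+a,\ x+h\}
\end{equation}
is a block whenever $2a\neq0$.

Suppose that $4\mid v$. Then $(h-1)^2=1$ in $\Z_v$, so multiplication by $h-1$ preserves the triple $\{0,1,h-1\}$. The fourth point $y$ of its block therefore satisfies $hy=2y$. If $y$ is even, then $y=h$, and $\{0,1,h\}$ lies both in this block and in the different block $\{-1,0,1,h\}$. If $y$ is odd, then $2y=h$, so that $1,y,h-1$ is a progression. Now \eqref{forced} gives $y+h=0$, which is impossible as $h$ is even. Hence $v=2n$ with $n$ odd.

If a non-zero translation fixes a block, then the block has the form $\{x,x+h,y,y+h\}$. Comparison with \eqref{forced} gives $y+h=2x-y$, which is impossible as $h$ is odd. The system is thus strictly cyclic. In particular, the number $n(n-1)(2n-1)/6$ of its blocks is even, whence $n\equiv1\pmod4$.

Finally, let $\ell$ be a prime factor of $n$. By the Chinese remainder theorem, the subgroup of order $2\ell$ is the set of points fixed by all units congruent to $1$ modulo $2\ell$. It therefore contains the block through each of its triples, and so it carries an affine-invariant $\mathrm{SQS}(2\ell)$. The preceding paragraph now gives $\ell\equiv1\pmod4$.
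\end{proof}

\section{Proof of Theorem \ref{abel}}

The construction rests on the following two lemmata.

\begin{lemma}\label{kmatch}
Let $p\equiv1\pmod4$. Then either $K_p$ has a perfect matching, or $p\equiv1,49\pmod{60}$ and $K_p$ has a matching which covers exactly the vertices other than $[\omega]$ and $[i]$.
\end{lemma}

\begin{lemma}\label{mmatch}
Let $p\equiv1,49\pmod{60}$. Then the graph obtained from $M_p$ by deleting any one vertex has a perfect matching.
\end{lemma}

We assume these for now. As in \cite{Fi1915,Ko1979,LJ2017}, most of our blocks will be parallelograms selected by a matching. The passage from primes to general orders is analogous to the reductions for S-cyclic systems in \cite{MS2012}.

We use induction on $n$, there being no triples when $n=1$. Let $p\mid n$ and let $\pi:G\to\F_p$ be a surjective homomorphism. The inductive hypothesis provides a system on $\ker\pi$. Its translates form an invariant family which covers, exactly once, each triple on which $\pi$ is constant. From now on we consider only the triples on which $\pi$ is not constant.

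To each such triple $T$ we will assign a $4$-set $B(T)\supset T$, in such a way that every triple $T'\subset B(T)$ is again of this kind and has $B(T')=B(T)$. The sets $B(T)$ then complete the system.

We first choose matchings $F$ in $K_p$ and $F'$ in $M_p$, according to two cases.
\begin{enumerate}
\item[(I)] If $K_p$ has a perfect matching, let $F$ be one, and let $F'$ consist of all the chords.
\item[(II)] Otherwise, let $F$ cover all vertices but $[\omega]$ and $[i]$, and let $F'$ cover all vertices but $\pm\zeta$. These exist by Lemmata \ref{kmatch} and \ref{mmatch}.
\end{enumerate}

Call the elements of $2G$ even and the others odd. The unique element $h$ of order $2$ is odd, and $\pi(h)=0$. A triple is \emph{pure} if its elements have the same parity, and \emph{mixed} otherwise.

For a pure triple $T=\{x,x+a,x+b\}$, the \emph{dart at} $x$ is $d(-\pi(a)/\pi(b))$. The darts at the three points of $T$ are the three darts in \eqref{orb} for a single orbit, which we call the \emph{type} of $T$. For a mixed triple $T=\{u,u',w\}$, with $u,u'$ of equal parity, the \emph{type} is $\pm z$, where
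\begin{equation}\label{zdef}
z=\frac{\pi(2w-u-u')}{\pi(u'-u)}\in\F_p\cup\{\infty\}.
\end{equation}
Interchanging $u$ and $u'$ changes the sign of $z$.

\smallskip
\emph{Special triples.} Call $T$ special if it is a progression $\{x-a,x,x+a\}$ or has the form $\{x,x+h,x+a\}$, and let $B(T)$ be the set \eqref{forced}. Here $\pi(a)\neq0$. Hence the two forms are mutually exclusive, the centre of a progression is unique, and $B(T)$ is well defined. The set \eqref{forced} is unchanged when $(x,a)$ is replaced by $(x,-a)$ or $(x+h,a+h)$. Its four triples are therefore special, and each is assigned this same set.

A special pure triple has type $[1]$. A mixed triple $\{w+a,w+b,w\}$, with $a,b$ odd, is special precisely when $a=-b$ or $h\in\{a,b\}$, and its type is then $0$ or $\pm1$.

\smallskip
\emph{Equilateral triples.} Suppose that $p\equiv1\pmod3$. A pure triple $\{x_1,x_2,x_3\}$ has type $[\omega]$ precisely when its image under $\pi$ has the form $c+\{\alpha,\omega\alpha,\omega^2\alpha\}$. We adjoin to it the point $w$ defined by
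\begin{equation}\label{cent}
3w=x_1+x_2+x_3\ \text{ in case (I)},\qquad 3w=x_1+x_2+x_3+h\ \text{ in case (II)}.
\end{equation}
Thus $\pi(w)=c$. In case (I), the three triples through $w$ are pure of type $[-\omega]$, with dart $d(-\omega)$ at $w$. In case (II), they are mixed of type $\pm\zeta$, and $w$ is the point of exceptional parity.

Conversely, consider a pure triple of type $[-\omega]$ in case (I), or a mixed triple of type $\pm\zeta$ in case (II). The above description singles out one of its points $w$, since $[-\omega]$ has six elements. If the other two points are $x_1,x_2$, then in both cases $\pi(x_1-w)/\pi(x_2-w)=\omega^{\pm1}$. Solving \eqref{cent} for $x_3$ produces a pure triple $\{x_1,x_2,x_3\}$ of type $[\omega]$. So each of the triples considered in this step lies in exactly one of the sets $\{x_1,x_2,x_3,w\}$, which we take as $B(T)$.

\smallskip
\emph{The remaining pure triples.} Let $R\subseteq\F_p^{\times}$ consist of $\pm1$, of the elements of the darts in those edges of $F$ which do not meet $[\omega]$, and, in case (II), of $\pm i$. Then $R$ is closed under negation and inversion. The only edge at $[\omega]$ goes to $[-\omega]$, and in case (I) it belongs to $F$. Hence the pure types treated in the previous step are disjoint from $R$, while every other pure triple has exactly one point whose dart lies in $R$. For the types $[0]$ and $[1]$, this holds because $d(-1)$ and $d(1)$ occur only once in \eqref{orb}.

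Let $T=\{x,x+a,x+b\}$ be a remaining pure triple, with $x$ being this point, and put
\[ B(T)=\{x,\ x+a,\ x+b,\ x+a+b\}. \]
As $T$ is not special, we have $a\neq\pm b$, so these four points are distinct. Each triple in $B(T)$ has the form $\{y,y\pm a,y\pm b\}$ for some choice of the two signs, and its dart at $y$ lies in $R$. It is not a progression, since the centre of a progression has dart $d(1)$ and would have to be $y$. It is therefore assigned the same parallelogram.

\smallskip
\emph{The remaining mixed triples.} Let $T=\{u,u',w\}$ have type $\pm z$. Suppose first that $z\in\{0,\infty,1,-1\}$, or that $F'$ contains the chord at $\pm z$, or that $z=\pm i$ in case (I). We adjoin the point $u+u'-w$. By \eqref{zdef}, the four triples of the resulting parallelogram have types $\pm z$ and $\pm1/z$. Its sides $a=u-w$ and $b=u'-w$ satisfy $a\neq\pm b$ and $h\notin\{a,b\}$, so none of these triples is special. All four fall under the present rule, which gives them the same set.

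Otherwise, $\pm z$ is covered by a path edge of $F'$. There is then a unique ordering of $u,u'$ for which this edge joins $\pm z$ to $\pm(z+2)$, with $z$ as in \eqref{zdef}. We adjoin $w'=w+u'-u$. The value of \eqref{zdef} at $(u',u,w')$ is $-z-2$, so the rule completes $\{u,u',w'\}$ by $w'+u-u'=w$. The other two triples are the images of these two under $y\mapsto u'+w-y$. This map preserves both the parallelogram and the rule, and so they too are assigned the same set.

\smallskip
Every triple has now been treated exactly once. A map $x\mapsto mx+b$, with $m$ coprime to $2n$, preserves purity, darts, types and the relations \eqref{cent}, and it commutes with translation by $h$. It therefore commutes with $T\mapsto B(T)$. This proves Theorem \ref{abel}, subject to Lemmata \ref{kmatch} and \ref{mmatch}.

\section{Bridges in the orbit graph}

The object of this section is the following classification, which holds for all primes $p\geq5$.

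\begin{lemma}\label{bridge}
Let $S\subseteq\Omega$ be a union of orbits for which $\partial S$ is a single dart. Then there are $t\in\F_p$ and an integer $j\geq1$ such that $\partial S=d(t)$, $t^2+jt+1=0$, $|S|=2j$ and
\begin{equation}\label{shape}
S=\{t,t+1,\dots,t+j-1\}\cup\{-t-j,\dots,-t-1\}.
\end{equation}
Moreover, $t$ may be chosen so that one of the following holds:
\begin{enumerate}
\item $t=2$ and $S=\Omega$;
\item $j=1$ or $j=3$;
\item $(p,t,j)$ is $(31,3,7)$, $(41,4,6)$ or $(71,5,9)$.
\end{enumerate}
\end{lemma}

We begin with the shape of $S$. Let $t$ be either element of $\partial S$. By \eqref{runs}, the set $S$ consists of two maximal runs, which start at $t$ and $1/t$. Let the first have length $j$. Since $t+j\notin S$ while $[-t-j]=[t+j-1]\subseteq S$, we have $-t-j\in\partial S$. If $-t-j=t$, then the run contains $0$ or $-1/2$ according as $j$ is even or odd, contrary to $S\subseteq\Omega$. Hence $-t-j=1/t$. The second run is then the image of the first under $x\mapsto-1-x$, and this proves the first assertion of the lemma.

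By a \emph{pair} we mean an unordered pair $\{x,y\}$ of coprime positive integers less than $p$. If $x>y$, its \emph{parent} is $\{x-y,y\}$. Its \emph{ancestors} are its parent, the parent of its parent, and so on down to $\{1,1\}$. We call $\{x,y\}$ an \emph{entrance} if $x/y\in\partial S$. The ratio of the parent lies in the orbit $[-x/y]$. Thus an entrance is exactly a pair whose ratio lies in $S$ while that of its parent does not. As $1\notin S$, it follows that
\begin{equation}\label{anc}
\text{if $-x/y\in S$, then some ancestor of $\{x,y\}$ is an entrance.}
\end{equation}

By the pigeonhole principle, there is a pair with $x,y<\sqrt p$ and $x/y=\pm t$ in $\F_p$. Either it or one of its ancestors is an entrance. So we may fix an entrance $\{r,q\}$ with
\[ 1\leq q<r<\sqrt p, \]
and we choose $t=r/q$. If $\{x,y\}$ is an entrance with $x,y<p/r$, ordered so that $x/y=t$, then $xq-yr$ is a multiple of $p$ of absolute value less than $p$. Hence $\{x,y\}=\{r,q\}$, and \eqref{anc} yields
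\begin{equation}\label{anc2}
\text{if $x,y<p/r$ and $-x/y\in S$, then $\{r,q\}$ is an ancestor of $\{x,y\}$.}
\end{equation}

A \emph{representation} of an integer $y$ will mean an ordered pair $(a,b)$ of coprime positive integers with $y=ar+bq$. Any two representations of $y$ differ by a multiple of $(q,-r)$. We extract the following arithmetic information from \eqref{anc2}.

\begin{lemma}\label{cong}
We have $p=r^2+jrq+q^2$. Furthermore, if $y\leq r+jq$ has a representation $(a,b)$, then it has a representation $(a',b')$, possibly the same one, such that
\begin{equation}\label{key}
aa'p\equiv\pm q^2\pmod y.
\end{equation}
\end{lemma}

We first use this to finish the classification.

\begin{proof}[Proof of Lemma \ref{bridge}]
If $r=2$, then $q=1$ and $|S|=2j=p-5$, so that $S=\Omega$. Also $j\neq2$, since $p$ is not a square. We may therefore assume that $r\geq3$ and $j\geq4$.

For $1\leq b\leq3$, the only representation of $r+bq$ is $(1,b)$, and so
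\begin{equation}\label{small}
p\equiv\pm q^2\pmod{r+bq}\qquad(0\leq b\leq3),
\end{equation}
the case $b=0$ being clear. Now $p\equiv(b^2-jb+1)q^2\pmod{r+bq}$, and $q$ is coprime to $r+bq$. Consequently,
\begin{equation}\label{div}
r+bq\ \text{ divides }\ b(j-b)\ \text{ or }\ b(j-b)-2\qquad(1\leq b\leq3).
\end{equation}
The case $b=1$ shows that $j=r+q+1$, or $j=r+q+3$, or $j\geq2(r+q)+1$.

Suppose that $j=r+q+1$. By \eqref{div} with $b=2$, the number $r+2q$ divides $r-2$ or $r-4$, and so $r=4$. The choice $q=3$ gives $p=121$, whence $(p,t,j)=(41,4,6)$.

Suppose next that $j=r+q+3$. Then $r+2q$ divides $r+2$ or $r$, and so $q=1$. By \eqref{div} with $b=3$, the number $r+3$ divides $3r+3$ or $3r+1$, and hence divides $6$ or $8$. Thus $r=3$ or $r=5$, which gives $(31,3,7)$ or $(71,5,9)$.

It remains to exclude $j\geq2(r+q)+1$. In this case $r+jq\geq(r+q)(q+2)$. Suppose that $m=r+\epsilon q$ is odd, where $\epsilon\in\{0,1\}$. We apply Lemma \ref{cong} to $y=m(q+2)$, which has the representation $(2,m+2\epsilon)$. Any other representation has the form
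\[ (a',b')=(2+kq,\ m+2\epsilon-kr). \]
If $k<0$, then $a'=1$. The value $k=1$ gives $(q+2,\epsilon(q+2))$, which is not a representation. If $k\geq2$, then $b'>0$ forces $k=2$, $\epsilon=1$ and $r=q+1$, so that $a'=m+1$. Every representation therefore has $a'\equiv1$ or $2\pmod m$. Comparing \eqref{key} with \eqref{small}, we get $2a'\equiv\pm1\pmod m$, whence $m\leq5$.

At least one of $r$ and $r+q$ is odd, and so only five possibilities for $(r,q)$ survive. In treating them we use the following consequence of Lemma \ref{cong}. Suppose that $q=1$, that the representations of some $y\leq r+j$ have first entries exactly $1$ and $a$, and that $a,a^2\not\equiv\pm1\pmod y$. Then
\begin{equation}\label{two}
ap\equiv\pm1\pmod y.
\end{equation}
Indeed, otherwise the two representations would give $p\equiv\pm1$ and $a^2p\equiv\pm1$.

\begin{itemize}
\item Let $(r,q)=(3,1)$. Then $j\geq9$ is odd by \eqref{div}. If $j=9$, then $p=37$, contrary to \eqref{small} with $b=2$. So $r+j\geq14$. The representations of $7$ are $(1,4),(2,1)$, and those of $14$ are $(1,11),(3,5)$. By \eqref{two}, both $2p$ and $3p$ are $\pm1$ modulo $7$, which is impossible.
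\item Let $(r,q)=(4,1)$, so that $j\geq11$. The representations of $14$ are $(1,10),(3,2)$, whence $3p\equiv\pm1\pmod7$. But $p\equiv\pm1\pmod7$ by \eqref{small}.
\item Let $(r,q)=(5,1)$, so that $j\geq13$. The representations of $15$ are $(1,10),(2,5)$, whence $2p\equiv\pm1\pmod5$. But $p\equiv1\pmod5$.
\item Let $(r,q)=(3,2)$, so that $j\geq11$. The only representation of $14$ is $(4,1)$, and \eqref{key} gives $p\equiv\pm2\pmod7$. But $p\equiv\pm4\pmod7$ by \eqref{small}.
\item Let $(r,q)=(5,3)$, so that $j\geq17$. The only representation of $21$ is $(3,2)$, and \eqref{key} gives $p\equiv\pm1\pmod7$. But $p\equiv\pm9\pmod{14}$ by \eqref{small}.
\end{itemize}
Each case is contradictory, and the lemma follows.
\end{proof}

We now supply the proof that was postponed.

\begin{proof}[Proof of Lemma \ref{cong}]
Choose $0<y<r$ with $qy\equiv p\pmod r$, and put $x=(p-qy)/r$. Since $r^2<p$, we have $0<x,y<p/r$. The identity $rx+qy=p$ shows that $x,y$ are coprime and that $-x/y=1/t\in S$. By \eqref{anc2}, the pair $\{r,q\}$ is an ancestor of $\{x,y\}$.

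The two pairs with parent $\{u,q\}$ are $\{u+q,q\}$ and $\{u+q,u\}$, and the smaller entry never decreases on passing from a parent to its child. The only descendants of $\{r,q\}$ with an entry less than $r$ are therefore the pairs $\{r+j'q,q\}$ with $j'\geq1$. Hence $y=q$, $x=r+j'q$ and $p=r^2+j'rq+q^2$. It follows that $t^2+j't+1=0$, so $j'\equiv j\pmod p$. Both numbers lie between $0$ and $p$, and thus $j'=j$.

For the second assertion, let $y=ar+bq\leq r+jq$, and note that $r+jq<p/r$. Define the integers
\[ x_k=br-a(jr+q)+ky\qquad(0\leq k\leq j). \]
The formula for $p$ gives
\begin{equation}\label{iden}
qx_k=(r+kq)y-ap\qquad\text{and}\qquad rx_0+(jr+q)y=bp.
\end{equation}
A common divisor of $x_k$ and $y$ also divides $x_0$, and hence divides $ap$ and $bp$. As $y<p$, it equals $1$. In particular, no $x_k$ vanishes.

Since $b\leq j$, we have $x_0<0$. Since $aq<y\leq r+jq$, we have $x_j=b(r+jq)-aq>0$. So there is some $k<j$ for which $x=-x_k$ satisfies $0<x<y$. By \eqref{iden} and \eqref{shape}, we have $-x/y=t+k\in S$, and \eqref{anc2} shows that $\{r,q\}$ is an ancestor of $\{x,y\}$. Reversing the subtractions, we may write
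\[ y=a'r+b'q\qquad\text{and}\qquad x=cr+eq \]
with non-negative integers satisfying $a'e-b'c=\pm1$. Here $a',b'>0$, because $y$ is the sum of the entries of the parent, so that $(a',b')$ is the sum of the rows of an invertible non-negative matrix. Thus $(a',b')$ is a representation of $y$, and $a'x-cy=\pm q$. Finally, \eqref{iden} gives $ap\equiv qx\pmod y$, and therefore
\[ aa'p\equiv qa'x\equiv\pm q^2\pmod y.\qedhere \]
\end{proof}

\section{Proofs of Lemmata \ref{kmatch} and \ref{mmatch}}

For the first lemma we adapt the usual deduction of Petersen's theorem from that of Tutte.

\begin{proof}[Proof of Lemma \ref{kmatch}]
We may assume that $p\geq13$. If $p\equiv1\pmod3$, we attach two artificial darts to the vertex $[\omega]$, so that every vertex has exactly three darts. If $p\equiv1,49\pmod{60}$, we further pair one artificial dart with $d(i)$, which creates an extra edge from $[\omega]$ to $[i]$. It suffices to find a perfect matching in the resulting graph. Its order is $(p-5)/6$ or $(p-1)/6$ according as $p\equiv5$ or $1\pmod{12}$, and is thus even.

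Let $\sigma$ be the number of darts belonging to no edge. Let $\kappa=1$ if $5$ is a square modulo $p$, that is, if $p\equiv\pm1\pmod5$, and let $\kappa=0$ otherwise. If $p\equiv13,37\pmod{60}$, then $\sigma=4$ and $\kappa=0$. In every other case $\sigma=2$. Hence
\begin{equation}\label{slack}
\sigma+2\kappa\leq4.
\end{equation}

For a set $C$ of vertices of odd size, let $\delta(C)$ count the darts at $C$ which are not paired with a dart at $C$. Since $3|C|$ is odd, so is $\delta(C)$. Suppose that $\delta(C)=1$, and let $S$ be the union of the orbits in $C$. The set $\partial S$ is non-empty and each of its darts is counted by $\delta(C)$, so Lemma \ref{bridge} applies. The alternatives $S=\Omega$ and $(p,j)=(41,6)$ make $|C|$ even, and the primes $31,71$ are not $1$ modulo $4$. If $j=1$, then $C=\{[\omega]\}$ and $\delta(C)=3$. Therefore $j=3$, and $C$ consists of the single vertex containing the two roots of $t^2+3t+1$. It follows that at most $\kappa$ sets $C$ of odd size have $\delta(C)<3$.

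If there were no perfect matching, then we could take $X$ as in Lemma \ref{tutte} and sum over the odd components $C$ left by its removal. This would give
\[ 3(|X|+2)-2\kappa\leq\sum_C\delta(C)\leq3|X|+\sigma, \]
which contradicts \eqref{slack}.
\end{proof}

The graph $M_p$ has a spanning path, and this makes any obstruction very rigid.

\begin{proof}[Proof of Lemma \ref{mmatch}]
We identify vertices with their labels. The order $(p-3)/2$ of $M_p$ is odd. If the lemma fails, then Lemma \ref{tutte} provides a non-empty set $X$, containing the deleted vertex, such that $M_p-X$ has at least $|X|+1$ odd components. On the other hand, $X$ cuts the path $3,5,\dots,p-2$ into at most $|X|+1$ segments. So there are exactly $|X|+1$ segments, each has odd order, and each is a component of $M_p-X$. In particular:
\begin{enumerate}
\item[(a)] every element of $X$ is congruent to $1$ modulo $4$;
\item[(b)] a chord which leaves a segment ends in $X$.
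\end{enumerate}
By parity, some chord leaves each segment not containing $\pm i$. There are at least $|X|$ such segments, and at most $|X|$ ends of chords lie in $X$. Therefore:
\begin{enumerate}
\item[(c)] at most one chord leaves any segment, and no chord has both ends in $X$.
\end{enumerate}

Since $p\equiv1\pmod{12}$, we have
\[ \lab{3}=3,\qquad\lab{1/2}=\frac{p+1}{2},\qquad\lab{1/3}=\frac{2p+1}{3},\qquad\lab{2}=p-2. \]
By (a), neither $\lab{2}$ nor $\lab{3}$ lies in $X$. If $\lab{1/2}$ belonged to a segment, then by (b) this segment would contain $\lab{2}$. It would then contain the intermediate vertex $\lab{1/3}$, and by (b) also $\lab{3}$. It would thus be the whole path, which is absurd. Hence $(p+1)/2\in X$, and (a) gives $p\equiv1\pmod8$.

Suppose that $p\equiv-1\pmod5$. Then $\lab{3/5}=(2p-3)/5$ and $\lab{5/3}=(2p-5)/3$ are both congruent to $3$ modulo $4$, and they lie on opposite sides of $(p+1)/2$. The chord between them contradicts (a) and (b).

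We are left with $p\equiv1\pmod{120}$, so that $p\geq241$. The chords from $3$ to $(2p+1)/3$ and from $5$ to $\lab{1/5}=(4p+1)/5$ both pass over $(p+1)/2$. By (b), we have $(2p+1)/3\in X$. Also $5\in X$, since otherwise two chords would leave the first segment. By (c), the vertex $(4p+1)/5$ lies in a segment $J$, and the chord to $5$ is the only one which leaves $J$. All elements of $J$ exceed $(2p+1)/3$.

The neighbour $\lab{9/5}=(4p-9)/5$ of $(4p+1)/5$ is congruent to $3$ modulo $4$, so it lies in $J$. Hence $\lab{5/9}\in J$. Write $9\lab{5/9}=kp\pm5$. Then $k$ is even and not divisible by $3$, and the bounds $(2p+1)/3<\lab{5/9}<p$ force $k=8$. Consequently $J$ contains $\lab{1/6}=(5p+1)/6$, which lies between $(4p+1)/5$ and $(8p-5)/9$. It therefore contains $\lab{6}=p-6$, and with it the intermediate vertex $\lab{1/15}=(14p+1)/15$. This gives $15\in J$, which is impossible as $15<(2p+1)/3$.
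\end{proof}

The proofs of Theorems \ref{main} and \ref{abel} are now complete.

\section{Proofs of Theorem \ref{int} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{int}]
The relation $xy\equiv\pm1$ defines an involution of $[2,(p-1)/2]$ which interchanges the two endpoints, so the intervals in (1) are complete. For (2), note that $(a+1)(a+2)=a(a+3)+2$. For (3), each of the products
\begin{align*}
&3\cdot10,\ \ 4\cdot8,\ \ 5\cdot6,\ \ 7\cdot9 &&(p=31),\\
&4\cdot10,\ \ 5\cdot8,\ \ 6\cdot7,\ \ 9\cdot9 &&(p=41),\\
&5\cdot14,\ \ 6\cdot12,\ \ 7\cdot10,\ \ 8\cdot9,\ \ 11\cdot13 &&(p=71)
\end{align*}
is congruent to $\pm1$ modulo $p$.

Conversely, let $I=[a,b]$ be complete and different from $[2,(p-1)/2]$, so that $3\leq a\leq b\leq(p-3)/2$. The set $E=I\cup(-I)$ lies in $\Omega$ and is closed under negation and inversion. Exactly two of the sets $\{x,-1-x\}$ meet both $E$ and its complement, namely $\{a-1,-a\}$ and $\{b,-1-b\}$.

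An orbit of size six is a hexagon whose sides are alternately of the forms $\{x,1/x\}$ and $\{x,-1-x\}$. Membership of $E$ changes an even number of times around it, and is constant on $[\omega]$. The two exceptional sets therefore lie in a single orbit $O$ of size six, and every other orbit is contained in $E$ or disjoint from it. Moreover, $O\cap E$ consists of one or two darts.

Suppose that it consists of one dart, and put $S=E\setminus O$. If $S$ is empty, then $I=\{a\}$ with $a^2\equiv-1$. Otherwise $\partial S$ is a non-empty union of darts contained in $-(O\cap E)$, and so it equals this dart. Lemma \ref{bridge} then gives
\[ E=S\cup(-\partial S)=\pm\{t,t+1,\dots,t+j\}. \]
If instead $O\cap E$ consists of two darts, put $S=E\cup O$. In the same way, $\partial S=O\setminus E$ and
\[ E=S\setminus\partial S=\pm\{t+1,\dots,t+j-1\}. \]
Since $t(t+j)=-1$, the three alternatives in Lemma \ref{bridge} now place $I$ in the lists (1), (2) and (3) respectively.
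\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The second assertion is contained in Lemma \ref{kmatch}. For the first, suppose that $K_p$ has a bridge. After it is deleted, its ends lie in different components, one of which avoids the vertex $[2]$. Let $S$ be the union of the orbits in that component. Then $\partial S$ is a single dart and $S\neq\Omega$. By Lemma \ref{bridge}, either $p\in\{31,41,71\}$, or one of $t^2+t+1$ and $t^2+3t+1$ has a root in $\F_p$. Neither can happen when $p\equiv17,53\pmod{60}$, since $-3$ and $5$ are then quadratic non-residues.
\end{proof}

\end{document}
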